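# Explicit universal quasi-convexity for the curves not carried by a train track

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadre and Schleimer proved that the curves not carried by a train track form a quasi-convex subset of the curve graph. We prove that this set is 12-quasi-convex on all but finitely many surfaces, including all surfaces of genus at least four, and that it is always 289-quasi-convex. The same constants hold for any finite number of tracks with pairwise disjoint carried sets. For non-maximal tracks the optimal universal constant is 2.

## 1. Introduction

Let $S$ be a compact, connected, oriented surface of genus $g$ with $p$ boundary components, where $3g-3+p\ge2$. A simple closed curve is *essential* if it cuts off neither a disc nor a peripheral annulus. A *curve* means an essential simple closed curve. Let $d$ be the metric of the curve graph $\mathcal C(S)$. A set $U$ of vertices is *$K$-quasi-convex* if every vertex of every geodesic with endpoints in $U$ is within distance $K$ of $U$. For a train track $\tau$, let $\mathcal C(\tau)$ be the set of curves it carries.

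### Previous results

Masur and Minsky [MM3] proved that $\mathcal C(\tau)$ is quasi-convex. Gadre and Schleimer [GS, Theorem 3.1] proved that its complement is quasi-convex. Their constant depends on $S$ through three quantities, each of which has a bound independent of $S$:

- the hyperbolicity constant of $\mathcal C(S)$ [Aou, Bow, CRS, HPW];
- the diameter of the set of vertex cycles of a track [Aou, TW];
- the quasi-convexity constant of splitting sequences ([Ham]; see the introduction of [Vok]).

Inserting these bounds in the proof of [GS] gives a universal but unspecified constant. I know of no numerical bound in the literature. The best related explicit estimates I know are those of Katayama and Kuno [KK] for closed surfaces: the curve graph is 15-hyperbolic, and geodesics lie within distance 26 of bicorn paths.

### New results

Call $S$ *ample* if $g\ge4$ or $\chi(S)\le-12$. All but finitely many surfaces are ample. Put
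$$K=\begin{cases}12&\text{if $S$ is ample},\\ 65&\text{if $S$ is not ample and } g\ge2,\\ 289&\text{otherwise.}\end{cases}$$

**Theorem A.** *For every train track $\tau\subset S$, the set $\mathcal C(S)-\mathcal C(\tau)$ is $K$-quasi-convex. More generally, let $\tau_1,\dots,\tau_r$ be train tracks, no two of which carry a common curve. Then the curves carried by none of them form a $K$-quasi-convex set.*

**Theorem B.** *If $\tau$ is not maximal, then every curve is within distance 2 of a curve not carried by $\tau$. In particular $\mathcal C(S)-\mathcal C(\tau)$ is 2-quasi-convex. Whenever $p\ge2$, there is a non-maximal track for which this set is not 1-quasi-convex.*

Thus the best constant valid on all ample surfaces lies between 2 and 12. I do not determine it.

The upper bounds use neither hyperbolicity of $\mathcal C(S)$ nor splitting sequences. The main new step is that surgery along an arc lengthens a path by only an additive constant, which is 1 on ample surfaces (Lemma 3.4). It follows that surgered curves lie on almost-geodesics (Theorem 3.5).

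Our surgered curves and Lemma 3.3 are variants of the bicorns and the slimness lemma of Przytycki and Sisto [PS], which build on [HPW]. Surgering a whole path along a reference arc is an idea of Birman, Margalit and Menasco [BMM]. Homology is used to control surgeries in [Ras]. The reduction to curves with non-maximal support comes from [GS]. Proposition 5.2 replaces their Proposition 6.1, which assumes that the support is large.

We use the following constants, for which $K=2\varepsilon+3\kappa+\omega+3$.

| surface | $\varepsilon$ | $\kappa$ | $\omega$ |
|---|---|---|---|
| ample | 1 | 2 | 1 |
| not ample, $g\ge2$ | 7 | 9 | 21 |
| all others | 119 | 9 | 21 |

## 2. Preliminaries

We use Hempel's inequality ([Hem, Lemma 2.1], [Sch, Lemma 1.21]):
$$d(\alpha,\beta)\le 2+2\log_2 i(\alpha,\beta)\qquad\text{if } i(\alpha,\beta)\ge1.\tag{1}$$
Intersection numbers at most $4$, $6$, $10$, $792$ thus give distances at most $6$, $7$, $8$, $21$ respectively.

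Homology has $\mathbb Z/2$ coefficients. We always have $\dim H_1(S)\ge3$, and $\dim H_1(S)\ge8$ if $S$ is ample.

**Lemma 2.1.** *Let $X$ be a compact connected subcomplex of the interior of $S$. If $H_1(X)\to H_1(S)$ is not onto, then any two curves in a regular neighbourhood of $X$ are at distance at most 2.*

*Proof.* We may assume that the neighbourhood contains a curve, so it lies in no disc or peripheral annulus. If none of its boundary components were essential, $S$ would be obtained from it by attaching discs and peripheral annuli, and the map would be onto. An essential boundary component is disjoint from both curves. ∎

Our train tracks are those of [GS]. They are trivalent, and each complementary region has negative index, where the index is the Euler characteristic minus half the number of cusps. No recurrence or transverse recurrence is assumed. An arc or closed curve is *carried* if it lies in the tie neighbourhood $N(\tau)$ and is transverse to the ties. The *weight* of a carried curve on a branch is the number of times it crosses a tie of that branch.

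A track is *maximal* if all complementary regions are triangles or once-holed monogons. Such a track is not a proper subtrack of any track. If it has $t$ triangles, additivity of index gives
$$t+p=2|\chi(S)|,\qquad t=4g-4+p.\tag{2}$$
It has $3t+p\ge 8$ switches and at most $9|\chi(S)|$ branches. Call a carried curve **full** if $\tau$ is maximal and the curve has positive weight on every branch.

Fix a hyperbolic metric on $S$ with geodesic boundary, and let $\widetilde S$ be the universal cover. A *route* is a bi-infinite smooth path in the lifted track. We use the following standard facts.

**(T1)** A carried simple closed curve is essential. No disc in $\widetilde S$ is bounded by a carried arc and a subarc of a tie. If two carried arcs bound a bigon, then both corners are cusps: at each corner the two sides leave on the same side of the tie. These statements follow from additivity of index; see [MMS, §2].

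**(T2)** Routes are quasi-geodesics, with constants depending only on $\tau$ and the metric. Two routes with the same ideal endpoints coincide. A curve can be isotoped to be carried if and only if its lifts have the same endpoints as routes. See [Mos, Chapter 3] and [PH, Chapter 1].

**(T3)** The cone $P(\tau)$ of transverse measures embeds as a closed cone in $\mathcal{ML}(S)\cong\mathbb R^{6g-6+2p}$, and the weights of a carried curve map to that curve. Weighted curves are dense in $\mathcal{ML}(S)$. If $\tau$ is recurrent and not maximal, then $\dim P(\tau)<6g-6+2p$. See [PH, §§1.3, 1.7, 2.7, 3.1].

**(T4)** Every curve disjoint from a full curve is carried [MM1, p. 117].

**(T5)** Every track carries a vertex cycle. Its weights are at most 2, and its support is a simple closed curve or a barbell, so it is not full. See [GS, §2].

## 3. Surgery along arcs

This section does not involve train tracks. Fix a finite set $\mathcal A$ of pairwise non-isotopic curves, in general position and pairwise in minimal position. Lifts of different members of $\mathcal A$ meet at most once. A *path in $\mathcal A$* is a sequence of members in which consecutive terms are disjoint.

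Let $b$ be a compact embedded arc in the interior of $S$, in general position with respect to $\mathcal A$. Call $b$ **taut** if each lift of $b$ meets each lift of each member of $\mathcal A$ at most once. Subarcs of taut arcs are taut. A sufficiently close parallel copy of a subarc of $\alpha\in\mathcal A$ is taut and misses $\alpha$.

Let $B$ be a thin disc neighbourhood of a taut arc $b$. A *chord* is a properly embedded arc in $B$. If $\alpha\in\mathcal A$ meets $b$, its *return arcs* are the closures of the components of $\alpha-B$. A **$b$-curve of $\alpha$** is an essential simple closed curve made of one or two return arcs and the same number of chords. If $\alpha$ misses $b$, we declare $\alpha$ to be its only $b$-curve. In particular, $\alpha$ is a $b$-curve of itself whenever $|\alpha\cap b|\le2$.

**Lemma 3.1.** *Let $b$ be taut, and let $u$ be a subarc of $\alpha\in\mathcal A$ crossing $b$ exactly three times. A regular neighbourhood $F$ of $u\cup b$ is either a one-holed torus or a pair of pants with an essential boundary component. Hence $\alpha$ has a $b$-curve whose return arcs lie in $u$.*

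*Proof.* The surface $F$ is $B$ with two bands attached, so it is a one-holed torus or a pair of pants. In the first case, either return arc closes up to a non-separating curve. In the second, each boundary component is isotopic to a simple closed curve made of one or two return arcs and chords.

It remains to exclude a pair of pants with no essential boundary component. Since $S$ is not a sphere with at most three holes, such an $F$ lies in a disc or a peripheral annulus. The first possibility contradicts tautness.

In the second, consider a component of the preimage of the annulus. It is adjacent to a boundary line $L$ of $\widetilde S$ and has cyclic stabiliser $\langle h\rangle$. By tautness, a lift of $b$ in this component crosses three distinct lifts of $\alpha$, once each. These are disjoint $\langle h\rangle$-translates of one another, so they are equidistant from $L$. The middle one separates the other two. It therefore separates one of them from $L$, and is strictly closer to $L$ than that one. This is a contradiction. ∎

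So every member of $\mathcal A$ has a $b$-curve.

**Lemma 3.2.** *If $\alpha_0,\dots,\alpha_k$ is a path in $\mathcal A$, then any $b$-curves of $\alpha_0$ and $\alpha_k$ are within distance $6\max(1,k)$.*

*Proof.* Two $b$-curves of equal or disjoint curves can be made disjoint outside $B$. Each has at most two chords, so they intersect at most four times. Apply (1) along the path. ∎

A **frame** is a pair $(a,b)$ in which $b$ is taut and $a$ is a close parallel copy of an arc $u$ as in Lemma 3.1. Write $F(a,b)$ for a regular neighbourhood of $a\cup b$. It contains a curve $c_b$ made of one or two arcs of $a-B$ and chords of $B$.

We may also view $F(a,b)$ as a thin disc neighbourhood of $a$ with two bands attached. So, by Lemma 3.1, it contains a curve $c_a$ of the same form with the roles of $a$ and $b$ exchanged. By Lemma 2.1, any two curves in $F(a,b)$ are within distance 2.

Call $\alpha\in\mathcal A$ *$b$-heavy* if $|\alpha\cap b|\ge|\alpha\cap a|$, and *$a$-heavy* if $|\alpha\cap a|\ge|\alpha\cap b|$.

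**Lemma 3.3.** *Let $(a,b)$ be a frame and let $\alpha$ be $b$-heavy. Then $\alpha$ has a $b$-curve $y$ such that $d(y,c_b)\le7$, and $d(y,c)\le\kappa$ for every curve $c\subset F(a,b)$. The same holds with $a$ and $b$ exchanged.*

*Proof.* Let $n=|\alpha\cap b|$. If $n=0$, then $\alpha$ misses $a\cup b$ and we take $y=\alpha$. If $n$ is 1 or 2, put $u=y=\alpha$.

If $n\ge3$, the crossings with $b$ divide $\alpha$ into $n$ arcs. Consider the $n$ unions of two consecutive arcs. Each point of $\alpha\cap a$ lies in two of these unions, so one union meets $a$ at most twice. Extend it slightly to an arc $u$, and let $y$ be given by Lemma 3.1.

For all $n\ge1$ we now have $|u\cap a|\le2$. So $y$ and $c_b$ meet at most twice outside $B$ and at most four times inside. Thus $d(y,c_b)\le7$ and $d(y,c)\le9$.

The connected graph $a\cup b\cup u$ has first Betti number at most 6. Indeed, $a\cup b$ has first Betti number 2, and $u$ is an arc attached at no more than five points or a circle attached at no more than four. If $S$ is ample, Lemma 2.1 gives $d(y,c)\le2$.

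Since $a$ is also taut, the argument is symmetric. ∎

**Lemma 3.4.** *Let $b$ be taut, and let $\alpha_0,\dots,\alpha_k$ be a path in $\mathcal A$ with $\alpha_0\cap b=\emptyset$. Every $b$-curve $y$ of $\alpha_k$ satisfies*
$$d(\alpha_0,y)\le k+\varepsilon.$$

*Proof.* We use induction on $k$. If $\alpha_k$ misses $b$, then $y=\alpha_k$ and there is nothing to prove. So assume that it meets $b$.

**Case 1: $S$ is ample or $g\ge2$.** If $\alpha_{k-1}$ has a $b$-curve disjoint from $y$, we are done by induction. Suppose it has none. Then $\alpha_{k-1}$ meets $b$. We shall bound the image $V$ of $H_1(B\cup\alpha_{k-1})$ in $H_1(S)$.

The return arcs $u$ of $\alpha_{k-1}$ are disjoint from $y$. Their classes $[u]\in H_1(S,B)=H_1(S)$ span $V$. The chords of $y$ cut $B$ into at most three discs. The *type* of $u$ is the unordered pair of discs containing its endpoints. There are at most three *pure* types, in which the two discs are equal, and at most three *mixed* types.

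An arc of pure type closes up, using one chord, to a simple closed curve disjoint from $y$. Any two arcs of the same type close up, using two disjoint chords, to a single simple closed curve disjoint from $y$. (For a pure type, the four endpoints have two non-crossing pairings, and at least one differs from the pairing given by the arcs.) By assumption, none of these closed curves is essential.

Let $Z$ be the set consisting of $0$ and the classes of the components of $\partial S$. We have shown that
$$[u]\in Z\ \text{ if $u$ has pure type},\qquad [u]+[u']\in Z\ \text{ if $u,u'$ have the same type}.\tag{3}$$
Hence the image of $V$ in $H_1(S)/\operatorname{span}Z\cong(\mathbb Z/2)^{2g}$ has dimension at most 3.

If $p\ge4$, the sum of two distinct non-zero elements of $Z$ is not in $Z$. In that case (3) shows that each pure type spans at most one dimension and each mixed type at most two. So $\dim V\le9$.

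Suppose $S$ is ample. Adding the return arcs of $y$ contributes at most two more classes. If $g\ge3$, then $3+2<2g$. If $g\le2$, then $p\ge10$ and $9+2<13\le\dim H_1(S)$. Either way, Lemma 2.1 applies to $B\cup\alpha_{k-1}\cup y$. Thus $d(\alpha_{k-1},y)\le2$, and $d(\alpha_0,y)\le k+1$.

Suppose only that $g\ge2$. Then $3<2g$, so Lemma 2.1 applies to $B\cup\alpha_{k-1}$. Thus $\alpha_{k-1}$ is within 2 of its $b$-curves, which are within 6 of $y$. Hence $d(\alpha_0,y)\le k+7$.

**Case 2: the remaining surfaces.** If $k<20$, Lemma 3.2 gives $d(\alpha_0,y)\le6k\le k+119$. Otherwise put $x=\alpha_{k-10}$. Every $b$-curve of $x$ is within 60 of $y$. If $|x\cap b|\le2$, this gives $d(\alpha_0,y)\le k+50$.

If $|x\cap b|\ge3$, choose a frame $(a,b)$ with $a$ parallel to a subarc of $x$. Then $c_b$ is isotopic to a $b$-curve of $x$, so $d(c_b,y)\le60$.

Suppose that $\alpha_{k-20}$ and $\alpha_k$ are both $b$-heavy. By Lemma 3.3, each has a $b$-curve within 7 of $c_b$. Induction and Lemma 3.2 give
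$$d(\alpha_0,y)\le(k-20+119)+7+7+6=k+119.$$
Otherwise one of them is $a$-heavy, and has an $a$-curve within 9 of $c_b$. Since $x$ is its own $a$-curve, Lemma 3.2 gives $d(x,c_b)\le69$. Therefore
$$d(\alpha_0,y)\le(k-10)+69+60=k+119.\qquad∎$$

**Theorem 3.5.** *Let $(a,b)$ be a frame. Let $\alpha_0,\dots,\alpha_k$ be a path in $\mathcal A$ such that $\alpha_0$ misses $b$ and $\alpha_k$ misses $a$. Every curve $c\subset F(a,b)$ satisfies*
$$d(\alpha_0,c)+d(c,\alpha_k)\le k+E,\qquad E=2\varepsilon+2\kappa+1.$$
*For ample surfaces, $E=7$.*

*Proof.* The curve $\alpha_0$ is $a$-heavy and $\alpha_k$ is $b$-heavy. So there are indices $i\le j\le i+1$ such that $\alpha_i$ is $a$-heavy and $\alpha_j$ is $b$-heavy. Lemmas 3.3 and 3.4, applied to $b$, give $d(\alpha_0,c)\le j+\varepsilon+\kappa$. Applied to $a$ and the reversed path, they give $d(\alpha_k,c)\le k-i+\varepsilon+\kappa$. Add the two inequalities. ∎

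## 4. Geodesics of carried curves

**Lemma 4.1.** *Finitely many distinct elements of $\mathcal C(\tau)$ have carried representatives that are pairwise in minimal position. Every generic tie is taut with respect to them.*

*Proof.* Choose carried representatives in general position with the fewest crossings in total. Suppose two of them bound a bigon. By (T1), both corners are cusps. Exchanging the two sides and separating the curves at the corners therefore gives carried representatives of the same classes. The total number of crossings drops by two, a contradiction. The bigon criterion now gives minimal position.

If a lift of a curve met a lifted tie twice, we would obtain a disc forbidden by (T1). ∎

**Lemma 4.2.** *Let $b$ be a subarc of a generic tie, and let $u$ be a carried simple arc crossing $b$ exactly three times. There is a carried curve made of one or two return arcs of $u$ and the same number of chords, each crossing $b$ once.*

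*Proof.* If one of the two return arcs joins opposite sides of $b$, close it with a chord transverse to the ties. Otherwise one return arc has both ends on the left of $b$ and the other has both ends on the right. Join them by two disjoint chords transverse to the ties. The result is essential by (T1). ∎

**Lemma 4.3.** *If a carried curve $c$ has weight at most 2 on some branch, then it is within distance $\omega$ of a carried curve that is not full.*

*Proof.* We may assume that $c$ is full, so $\tau$ is maximal. Let $I$ be a tie in the interior of the given branch.

**Suppose $S$ is ample.** By (2), $\tau$ has $t\ge10$ complementary triangles. The curve $c$ cuts each tie into two *outer segments* and some *gaps*, the gaps having both ends on $c$. At each switch, one gap contains the vertical boundary segment of $N(\tau)$ that represents the cusp. Call this gap a *gate*.

Cut $S$ along $c$ and the gates. Each complementary region of $N(\tau)$, together with the collars of its sides formed by outer segments, gives one piece. The remaining pieces are rectangles foliated by gaps, each joining two gates. Let $R$ be the graph with the former pieces as vertices and the rectangles as edges. It has $t$ triangle vertices, of valence three, and $p$ monogon vertices, of valence one.

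An embedded cycle in $R$ determines a carried curve disjoint from $c$. The curve runs along the rectangles, and passes between two gates of a triangle through the collar of the side joining them. An embedded path between two monogon vertices also determines such a curve: take two parallel copies and join their ends through the collars around the monogons.

For a subgraph $R'$, put
$$f(R')=\#\{\text{triangle vertices}\}+\tfrac12\#\{\text{monogon vertices}\}-\#\{\text{edges}\}.$$
Then $f(R)=-t/2$. The tie $I$ has two outer segments and at most one gap. Delete from $R$ the vertices containing these outer segments, with their incident edges, and the edge containing the gap. Deleting a vertex raises $f$ by at most 2, and deleting an edge raises it by 1. The remaining graph $R'$ is non-empty, and $f(R')\le5-t/2\le0$.

A tree with at most one monogon vertex has $f>0$. So $R'$ contains a cycle or a path between two monogon vertices. The corresponding carried curve misses both $c$ and $I$, as required.

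**Suppose $S$ is not ample.** Then $|\chi(S)|\le11$, so $\tau$ has at most 99 branches.

If all weights of $c$ are at most 4, take a vertex cycle $v$. Draw $c$ and $v$ so that any two strands cross at most once over each branch. Then $i(c,v)\le4\cdot2\cdot99=792$, so $d(c,v)\le21$. By (T5), $v$ is not full.

Otherwise there is a subarc $b$ of another generic tie that meets $c$ exactly five times. One of the at most two components of $c-I$ contains an arc crossing $b$ exactly three times. Lemma 4.2 gives a carried curve $v$ missing $I$. Push its return arcs off $c$. Each of its chords crosses $c$ at most five times, so $i(c,v)\le10$ and $d(c,v)\le8$. ∎

**Proposition 4.4.** *Let $\alpha_0,\dots,\alpha_n$ be a geodesic in $\mathcal C(S)$ whose vertices are all carried by $\tau$. Suppose $\alpha_0$ and $\alpha_n$ are not full. Then every $\alpha_m$ is within distance $K-2$ of a carried curve that is not full.*

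*Proof.* Put $x=\alpha_m$. We may assume that $x$ is full and, by Lemma 4.3, that all its weights are at least 3. Realise $\mathcal A=\{\alpha_0,\dots,\alpha_n\}$ as in Lemma 4.1. Since $\tau$ is maximal, there are distinct generic ties $I$ and $I'$ missed by $\alpha_0$ and $\alpha_n$ respectively.

Take a subarc of $x$ containing all crossings with $I\cup I'$. Shorten it until it meets one of these ties exactly three times and the other at least three times. Reversing the geodesic if necessary, assume that it meets $I$ exactly three times. Choose a subarc $J\subset I'$ that it meets exactly three times. A close parallel copy $a$ of the subarc of $x$ gives two frames, $(a,I)$ and $(a,J)$.

By Lemma 4.2, there is a carried curve $c\subset F(a,I)$ crossing $I$ at most twice. Let $c'$ be the curve $c_a$ of the frame $(a,J)$. We claim that $d(c,c')\le\kappa$.

If $S$ is ample, this follows from Lemma 2.1, because $a\cup I\cup J$ has first Betti number 4. In general, $I$ and $J$ are disjoint, so the curves $c_a$ of the two frames meet only in their chords, hence at most four times. Thus $d(c,c')\le2+6\le 9$, proving the claim.

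The curve $x$ misses $a$. Apply Theorem 3.5 to the two halves of the geodesic:
$$d(\alpha_0,c)+d(c,x)\le m+E,\qquad d(\alpha_n,c')+d(c',x)\le n-m+E.$$
Replace $c'$ by $c$ in the second inequality, at a cost of $2\kappa$, and add. Since $d(\alpha_0,c)+d(c,\alpha_n)\ge n$, we obtain
$$d(x,c)\le E+\kappa.$$
Finally, apply Lemma 4.3 to $c$, and note that $E+\kappa+\omega=K-2$. ∎

## 5. Finding a curve that is not carried

Let $\Lambda(\tau)$ be the set of geodesics in $\widetilde S$ that have the same endpoints as a route. It is invariant under deck transformations.

**Lemma 5.1.** *The set $\Lambda(\tau)$ is closed. Moreover, there is $\eta>0$ with the following property. If every unit tangent vector of a complete geodesic $\lambda\subset\widetilde S$ is within $\eta$ of a unit tangent vector of some member of $\Lambda(\tau)$, then $\lambda\in\Lambda(\tau)$.*

*Proof.* By (T2), every route is within a fixed Hausdorff distance $D$ of its geodesic. The lifted track is locally finite. So if geodesics in $\Lambda(\tau)$ converge, a subsequence of their routes converges to a route with the limiting endpoints. This proves closedness.

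Next, suppose two oriented geodesics in $\Lambda(\tau)$ have tangent vectors sufficiently close to a vector based at $z$. Then their oriented routes agree on the ball of radius $D+1$ about $z$, and the required closeness does not depend on $z$. Otherwise cocompactness and the same limiting argument would give two distinct routes with the same endpoints, contrary to (T2).

Choose points $z_j$, for $j\in\mathbb Z$, along $\lambda$ with a fixed spacing that is large compared with $D$ and the quasi-geodesic constants. Let $\rho_j$ be the oriented route supplied by the hypothesis at $z_j$. Choose $q_j\in\rho_j$ within $D+1$ of $z_j$.

If $\eta$ is small enough, the geodesic of $\rho_j$ is also very close to $\lambda$ at $z_{j+1}$. So $\rho_j$ passes through $q_{j+1}$ in the same direction as $\rho_{j+1}$, and by the choice of spacing it does so after $q_j$. The segments $\rho_j[q_j,q_{j+1}]$ concatenate to a route with the same endpoints as $\lambda$. ∎

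**Proposition 5.2.** *Let $\alpha$ be carried by $\tau$ and not full. Let $\sigma_1,\dots,\sigma_s$, with $s\ge0$, be tracks that do not carry $\alpha$. Then some curve within distance 2 of $\alpha$ is carried by none of $\tau,\sigma_1,\dots,\sigma_s$.*

*Proof.* **Step 1: $\alpha$ is a limit of curves not carried by $\tau$.** Suppose $\alpha$ were an interior point of the image of $P(\tau)$ in $\mathcal{ML}(S)$. By invariance of domain, $P(\tau)$ would have dimension $6g-6+2p$, and $\alpha$ would lie in its relative interior. Every transverse measure would then be supported on the support of $\alpha$. By (T3), this recurrent subtrack would be maximal, hence equal to $\tau$, and $\alpha$ would be full.

So $\alpha$ is not an interior point. By (T3), there are curves $\beta_k\notin\mathcal C(\tau)$ converging projectively to $\alpha$.

Realise all these curves as geodesics. Every Hausdorff accumulation point of $(\beta_k)$ is a geodesic lamination containing $\alpha$. A simple closed geodesic disjoint from $\alpha$ avoids a fixed collar of $\alpha$. Hence $\beta_k$ crosses $\alpha$ for large $k$, and the largest crossing angle $\theta_k$ tends to zero.

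At a crossing, approach $\alpha$ along $\beta_k$ and turn onto $\alpha$ through the small angle. Whether this is a left or a right turn does not depend on the side of approach. For large $k$, all crossings of $\beta_k$ have the same handedness. Otherwise two lifts of $\beta_k$ would cross one lift of $\alpha$ at bounded distance from each other, with small angles of opposite sign. Their endpoints would be linked, contradicting simplicity.

**Step 2: a single arc gives an obstruction.** Fix a large $k$. By (T2) and Lemma 5.1, a lift $\tilde\beta_k$ has a unit tangent vector $v$ that is not within $\eta$ of any vector tangent to a member of $\Lambda(\tau)$. Its base point $z$ lies on a segment $\tilde\delta\subset\tilde\beta_k$ between consecutive crossings with lifts $\ell$ and $\ell'$ of $\alpha$. We order these crossings in the direction of $v$.

Orient $\ell$ and $\ell'$ to make small angles with $\tilde\beta_k$. Let $\lambda$ be the geodesic from the backward endpoint of $\ell$ to the forward endpoint of $\ell'$. By the exterior angle inequality, the rays from $z$ to these endpoints make angles at most $\theta_k$ with $-v$ and $v$ respectively. For large $k$, therefore, $\lambda$ has a tangent vector within $\eta$ of $v$. Hence $\lambda\notin\Lambda(\tau)$.

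Translates of $\lambda$ converge to $\ell$, and $\ell\notin\Lambda(\sigma_j)$. Since $\Lambda(\sigma_j)$ is closed and invariant, we also have $\lambda\notin\Lambda(\sigma_j)$ for every $j$.

**Step 3: closing the arc.** The image $\delta$ of $\tilde\delta$ is an essential simple arc in $S$ cut along $\alpha$.

If $\delta$ joins the two sides of $\alpha$, close it across a collar of $\alpha$ to get a curve $\beta$ meeting $\alpha$ once. Otherwise both its ends lie on one side. The arcs of $\beta_k$ have equally many ends on the two sides, so some arc $\delta'$ of $\beta_k$ has both ends on the other side. Join $\delta$ and $\delta'$ by two disjoint arcs across the collar. This gives a curve $\beta$ meeting $\alpha$ twice, with opposite signs.

In both cases $\alpha$ and $\beta$ are in minimal position, because the arcs used are essential. A regular neighbourhood of $\alpha\cup\beta$ is a one-holed torus or a four-holed sphere. As $3g-3+p\ge2$, it has an essential boundary component. So, for the Dehn twist $T_\alpha$,
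$$d(\alpha,T_\alpha^n\beta)=d(\alpha,\beta)\le2\qquad\text{for all }n\in\mathbb Z.$$

A lift of $\beta$ runs along $\tilde\delta$ and crosses $\ell$ and $\ell'$. Apply powers of the lift of $T_\alpha$ that fixes the middle of $\tilde\delta$. For one sign of $n$, as $|n|\to\infty$, the endpoints converge to the ends of $\ell$ and $\ell'$ reached by turning left at both ends of $\tilde\delta$. For the other sign they converge to the ends reached by turning right at both ends.

By the agreement of handedness in Step 1, one of these two limiting geodesics is $\lambda$. It lies outside the closed set $\Lambda(\tau)\cup\bigcup_j\Lambda(\sigma_j)$. By (T2), some $T_\alpha^n\beta$ is carried by none of the tracks. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** Let $U$ be the set of curves carried by none of $\tau_1,\dots,\tau_r$. Let $x\notin U$ be a vertex of a geodesic with endpoints in $U$. Then $x$ is carried by some $\tau=\tau_j$.

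Take the maximal subsegment containing $x$ whose vertices are all carried by $\tau$. Each of its endpoints is adjacent to a curve not carried by $\tau$, so by (T4) neither endpoint is full. Proposition 4.4 gives a curve $\alpha$, carried by $\tau$ and not full, with $d(x,\alpha)\le K-2$.

By hypothesis, no other $\tau_i$ carries $\alpha$. Proposition 5.2 gives $d(\alpha,U)\le2$. Thus $d(x,U)\le K$. ∎

**Proof of Theorem B.** If $\tau$ is not maximal, no carried curve is full. Proposition 5.2 gives the upper bound.

For sharpness, suppose $p\ge2$. Let $\alpha$ cut off a pair of pants containing two components of $\partial S$, and let $Y$ be the other side. Choose a maximal system of disjoint, non-parallel essential arcs in $Y$ with endpoints on $\alpha$. They cut $Y$ into hexagons and once-holed bigons.

Let $\tau\subset Y$ be the dual track. It has a branch across each arc, a three-cusped triangle in each hexagon, and a one-cusped loop around the hole in each once-holed bigon. Its complementary regions in $S$ are triangles, once-holed monogons, and one pair of pants with smooth boundary. So $\tau$ is a non-maximal train track.

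Putting curves in minimal position with the arc system shows that $\tau$ carries exactly the curves that can be isotoped into $Y$. These are $\alpha$ and all its neighbours. Hence $\alpha$ is at distance at least 2 from $\mathcal C(S)-\mathcal C(\tau)$.

Let $\gamma$ be a curve crossing $\alpha$, and let $\phi$ be a mapping class supported on $Y$ and pseudo-Anosov there. Neither $\gamma$ nor $\phi^n\gamma$ is carried by $\tau$. The distance between their subsurface projections to $Y$ tends to infinity [MM1, Proposition 4.6].

The bounded geodesic image theorem [MM2, Theorem 3.1] says that a geodesic whose vertices all meet $Y$ essentially has projection to $Y$ of uniformly bounded diameter. The only curve that does not meet $Y$ essentially is $\alpha$. So, for large $n$, every geodesic from $\gamma$ to $\phi^n\gamma$ passes through $\alpha$. Thus $\mathcal C(S)-\mathcal C(\tau)$ is not 1-quasi-convex. ∎

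## References

- [Aou] T. Aougab, *Uniform hyperbolicity of the graphs of curves*, Geom. Topol. 17 (2013).
- [BMM] J. Birman, D. Margalit, W. Menasco, *Efficient geodesics and an effective algorithm for distance in the complex of curves*, Math. Ann. 366 (2016).
- [Bow] B. Bowditch, *Uniform hyperbolicity of the curve graphs*, Pacific J. Math. 269 (2014).
- [CRS] M. Clay, K. Rafi, S. Schleimer, *Uniform hyperbolicity of the curve graph via surgery sequences*, Algebr. Geom. Topol. 14 (2014).
- [GS] V. Gadre, S. Schleimer, *The curves not carried*, Groups Geom. Dyn. 10 (2016), 1249–1264.
- [Ham] U. Hamenstädt, *Asymptotic dimension and the disk graph I, II*, J. Topol. 12 (2019).
- [Hem] J. Hempel, *3-manifolds as viewed from the curve complex*, Topology 40 (2001).
- [HPW] S. Hensel, P. Przytycki, R. Webb, *1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs*, J. Eur. Math. Soc. 17 (2015).
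- [KK] T. Katayama, E. Kuno, *The bicorn curves on closed surfaces*, arXiv:2512.10306.
- [MM1] H. Masur, Y. Minsky, *Geometry of the complex of curves I: Hyperbolicity*, Invent. Math. 138 (1999).
- [MM2] H. Masur, Y. Minsky, *Geometry of the complex of curves II: Hierarchical structure*, Geom. Funct. Anal. 10 (2000).
- [MM3] H. Masur, Y. Minsky, *Quasiconvexity in the curve complex*, Contemp. Math. 355 (2004).
- [MMS] H. Masur, L. Mosher, S. Schleimer, *On train-track splitting sequences*, Duke Math. J. 161 (2012).
- [Mos] L. Mosher, *Train track expansions of measured foliations*, monograph, 2003.
- [PH] R. Penner with J. Harer, *Combinatorics of Train Tracks*, Ann. of Math. Studies 125, 1992.
- [PS] P. Przytycki, A. Sisto, *A note on acylindrical hyperbolicity of mapping class groups*, arXiv:1502.02176.
- [Ras] A. Rasmussen, *Uniform hyperbolicity of the graphs of nonseparating curves via bicorn curves*, arXiv:1707.08283.
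- [Sch] S. Schleimer, *Notes on the complex of curves*, lecture notes, 2006.
- [TW] R. Tang, R. Webb, *Shadows of Teichmüller discs in the curve graph*, arXiv:1510.04259.
- [Vok] K. Vokes, *Uniform quasiconvexity of the disc graphs in the curve graphs*, arXiv:1703.10595.
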